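\documentclass[12pt,twoside]{amsart}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Genus 2 minimal surfaces and DPW potentials]{Genus $2$ minimal surfaces in $S^3$ and DPW potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller proved that a compact minimal surface of genus $2$ in $S^3$, homotopic to an embedding and with stable associated bundle, has a global DPW potential with at most double poles at the Weierstrass points. We give a short proof. The classification of stable extensions on which the original argument rests is replaced by one application of the residue theorem. In a separate last section we use the hyperelliptic involution to show that the stability assumption can be dropped.
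\end{abstract}

\maketitle

\section{Introduction}

A minimal surface in $S^3$ is encoded in a family of flat connections $\nabla^\zeta$, $\zeta\in\C^*$, see \cite{Po} and \cite{H}. For tori the holonomy is abelian, which leads to the classification in \cite{H}. In higher genus an important tool is the method of Dorfmeister, Pedit and Wu \cite{DPW}. It trades $\nabla^\zeta$ for a family of meromorphic connections, the DPW potential, by a gauge which extends to $\zeta=0$. The surface is then recovered by loop group factorization. On a compact surface the potential is useful only if one knows where its poles are and how large their orders can be.

Heller \cite{He1} obtained this information in genus $2$. If the surface is homotopic to an embedding and the holomorphic bundle at $\zeta=0$ is stable, there is a potential whose poles lie at the six Weierstrass points and are at most double. The other results on potentials with prescribed poles in higher genus which we know, such as \cite{He2}, \cite{Ma} and \cite{HH}, rely on symmetries of the surface.

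The purpose of this note is a simpler proof of Heller's theorem. We keep his ansatz for the gauge, and we follow him in normalizing its determinant by the implicit function theorem. The difficulty is to show that the linearized determinant is surjective. In \cite{He1} this takes three steps. Extensions of the spinor bundle are classified by quadratic differentials. The zeros of these differentials are located by Serre duality. Finally, they are compared case by case with a stability criterion of Narasimhan and Ramanan \cite{NR}. We need none of these steps. Instead of describing the image of the linearization we bound its kernel, using only the definition of stability and the fact that a meromorphic $1$-form cannot have a single simple pole. A geometric series takes the place of the theory of kernel bundles.

Section \ref{sec:setup} recalls the objects occurring in the theorem. Section \ref{sec:dpw} contains the whole proof. Section \ref{sec:nonstable} is a supplement on which this proof does not depend: there we remove the stability assumption, using the hyperelliptic symmetry of flat connections in genus $2$ known from Goldman \cite{G} and Heu and Loray \cite{HL}.

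References to \cite{He1} are to the preprint of March 2009. We have not been able to consult the journal version. As we recall it, its abstract no longer mentions the stability assumption, so we claim no priority for the statement of Theorem \ref{general}.

\section{Minimal surfaces and their spinor bundles}\label{sec:setup}

We use Hitchin's description \cite{H} of a conformal minimal immersion $f\colon M\to S^3$, normalized as in \cite{He1}. The canonical bundle of $M$ is $K$, and tensor signs are omitted.

The spinor bundle of $S^3$ pulls back to a rank $2$ bundle $V\to M$ with a special unitary connection $\nabla$. The $(1,0)$-part of $df$ gives a trace-free field $\Phi\in\Gamma(K\End V)$. The connections
\[
\nabla^\zeta=\nabla+\zeta^{-1}\Phi-\zeta\Phi^*,\qquad \zeta\in\C^*,
\]
are flat and preserve the determinant form $\wedge$ of $V$. Their $(0,1)$-parts $\dbar^\zeta=\nabla''-\zeta\Phi^*$ make sense for $\zeta=0$ as well. We write $V_\zeta$ for the holomorphic bundle $(V,\dbar^\zeta)$. The bundle $V_0$ is \emph{stable} if all its holomorphic line subbundles have negative degree.

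As $f$ is a conformal immersion, $\Phi$ is nilpotent and has no zeros. Its kernel is a holomorphic subbundle $S^{-1}\subset V_0$, and $\Phi$ identifies $S^2$ with $K$. We regard the inclusion of $S^{-1}$ as a nowhere vanishing section $e\in H^0(V_0S)$. This gives the exact sequence
\begin{equation}\label{ext}
0\longrightarrow S^{-1}\stackrel{e}{\longrightarrow}V_0\stackrel{e\wedge}{\longrightarrow}S\longrightarrow0 .
\end{equation}
Matrices refer to the orthogonal splitting $V=S^{-1}\oplus S$. The only non-zero entry of $\Phi$ is a $1$ in the upper right corner, and the lower left entry of $\nabla$ is $-\frac i2Q$, where $Q\in H^0(K^2)$ is the Hopf field. In other words,
\begin{equation}\label{data}
\Phi w=(e\wedge w)\,e,\qquad e\wedge\nabla e=-\tfrac i2Q .
\end{equation}

\subsection{The spinor bundle in genus 2}
From now on $M$ is compact of genus $2$ and $f$ is (regularly) homotopic to an embedding. As in \cite{He1}, this assumption enters only in the form
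\[
H^0(S)=0 .
\]
Indeed, the spin structure of such an immersion has Arf invariant zero \cite{P}. This means that $\dim H^0(S)$ is even (\cite{A}, \cite{J}), while $\deg S=1$ gives $\dim H^0(S)\le1$.

Write $M$ as $y^2=\prod_{k=1}^6(x-x_k)$, with hyperelliptic involution $\sigma$. For every point $P$ the divisor $P+\sigma P$ is canonical. The cubic differential $dx^3/y^2$ has simple zeros at the six Weierstrass points and no other zeros or poles. The next lemma is classical.

\begin{Lem}\label{points}
The Weierstrass points can be numbered so that $D=Q_1+Q_2+Q_3$ and $\tilde D=Q_4+Q_5+Q_6$ satisfy $L(D)=L(\tilde D)=KS$.
\end{Lem}
\begin{proof}
Since $P+\sigma P$ is canonical and $\deg KS=3$, we have $\sigma^*(KS)=K^3(KS)^{-1}=KS$. So $\sigma$ acts on the projective line $PH^0(KS)$ and fixes some divisor $D$ in it. As $H^0(S)=0$, this divisor contains no divisor $P+\sigma P$. Hence it consists of three distinct Weierstrass points. The other three form a divisor of $K^3(KS)^{-1}=KS$.
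\end{proof}

We fix $\alpha,\beta\in H^0(KS)$ with divisors $D$ and $\tilde D$, respectively.

\section{DPW: The gauge and the meromorphic connections}\label{sec:dpw}

By Serre duality the bundles $S$, $KS$ and $K^2S$ have no first cohomology, so their spaces of holomorphic sections have dimensions $0$, $2$ and $4$. From \eqref{ext} we get $H^1(V_0K)=H^1(V_0K^2)=0$ and
\begin{equation}\label{dims}
\dim H^0(V_0K^2)=6,\qquad e\wedge\colon H^0(V_0K)\stackrel{\cong}{\longrightarrow}H^0(KS)\cong\C^2 .
\end{equation}
Define $u_0\in H^0(V_0K^2)$ and $v_0\in H^0(V_0K)$ by
\[
u_0=\alpha e,\qquad e\wedge v_0=\beta .
\]
Then $u_0\wedge v_0=\alpha\beta$. We will deform $u_0$ and $v_0$ with $\zeta$ while keeping this equation. Divided by $\alpha$ and $\beta$, they will be the columns of the gauge.

Below, $\Delta\subset\C$ is a disc around $0$ which we shrink when necessary. A \emph{holomorphic family} of sections is a smooth section over $M\times\Delta$ which is holomorphic in $\zeta$.

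\begin{Lem}\label{extend}
For $j=1,2$ there are linear maps $T_\zeta\colon H^0(V_0K^j)\to H^0(V_\zeta K^j)$ with $T_0=\id$, such that each $T_\zeta w$ is a holomorphic family.
\end{Lem}
\begin{proof}
Since $H^1(V_0K^j)=0$, the operator $\dbar^0$ on $V_0K^j$ maps the Sobolev space $W^{1,2}$ onto $L^2$. Let $G$ be a bounded right inverse. For small $\zeta$ the series $T_\zeta w=\sum_{n\geq0}(\zeta G\Phi^*)^nw$ converges and satisfies $\dbar^0T_\zeta w=\zeta\Phi^*T_\zeta w$. Being annihilated by $\dbar^\zeta$ and $\partial/\partial\bar\zeta$, it is smooth on $M\times\Delta$ by elliptic regularity.
\end{proof}

Stability is used only through the following standard property of maximal subbundles, compare \cite{LN}.

\begin{Lem}\label{unique}
If $V_0$ is stable, then $H^0(V_0S)=\C e$.
\end{Lem}
\begin{proof}
Let $s\in H^0(V_0S)$. The holomorphic $1$-form $e\wedge s$ vanishes at some point $P$, so $s(P)=\lambda e(P)$ with $\lambda\in\C$. Then $s-\lambda e$ is a holomorphic map from the degree $0$ bundle $S^{-1}L(P)$ to $V_0$. By stability it is zero.
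\end{proof}

\begin{Lem}\label{onto}
If $V_0$ is stable, then the linear map
\[
\ell\colon H^0(V_0K^2)\oplus H^0(V_0K)\to H^0(K^3),\qquad \ell(u,v)=u\wedge v_0+u_0\wedge v,
\]
is surjective.
\end{Lem}
\begin{proof}
The two spaces have dimensions $8$ and $5$, so we must show $\dim\ker\ell\le3$. Let $(u,v)\in\ker\ell$ satisfy the two linear conditions
\[
(e\wedge u)(Q_1)=(e\wedge u)(Q_2)=0 .
\]
It suffices to prove that $(u,v)$ is a multiple of $(u_0,-v_0)$.

The meromorphic $1$-form $(e\wedge u)/\alpha$ has at most a simple pole at $Q_3$ and no other pole. By the residue theorem it is holomorphic, so $e\wedge u$ vanishes on $D$. The section $u\wedge v_0=-\alpha\,e\wedge v$ vanishes on $D$, too. But $e$ and $v_0$ are linearly independent at the points of $D$, because $e\wedge v_0=\beta$ has no zero there. Hence $u$ vanishes on $D$, that is, $u/\alpha\in H^0(V_0S)$. Lemma \ref{unique} gives $u=\lambda u_0$. Now $\ell(u,v)=0$ reads $\alpha\,e\wedge(v+\lambda v_0)=0$, and $v=-\lambda v_0$ by \eqref{dims}.
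\end{proof}

\begin{Pro}\label{columns}
If $V_0$ is stable, then $u_0$ and $v_0$ extend to holomorphic families $u_\zeta\in H^0(V_\zeta K^2)$ and $v_\zeta\in H^0(V_\zeta K)$ with $u_\zeta\wedge v_\zeta=\alpha\beta$.
\end{Pro}
\begin{proof}
The map
\[
F\colon\Delta\times H^0(V_0K^2)\times H^0(V_0K)\to H^0(K^3),\qquad F(\zeta,u,v)=T_\zeta u\wedge T_\zeta v,
\]
is holomorphic. At $(0,u_0,v_0)$ its value is $\alpha\beta$, and its derivative with respect to $(u,v)$ is $\ell$. By Lemma \ref{onto} and the implicit function theorem, $F=\alpha\beta$ has a holomorphic solution $(u(\zeta),v(\zeta))$ through $(u_0,v_0)$. Put $u_\zeta=T_\zeta u(\zeta)$ and $v_\zeta=T_\zeta v(\zeta)$.
\end{proof}

\begin{Def}
A section has a \emph{pole-like singularity of order at most one} at $P$ if it becomes smooth after multiplication by a holomorphic coordinate centered at $P$. A connection on a holomorphic bundle is \emph{meromorphic} if its connection forms in local holomorphic frames are meromorphic $1$-forms.
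\end{Def}

\begin{The}[Heller]\label{main}
Let $f\colon M\to S^3$ be a minimal immersion of a compact oriented surface of genus $2$. Suppose that $f$ is homotopic to an embedding and that $(V,\nabla'')$ is stable. Then the Weierstrass points split into two triples $D=Q_1+Q_2+Q_3$ and $\tilde D=Q_4+Q_5+Q_6$ with $L(D)=L(\tilde D)=KS$, and there is a gauge $B_\zeta$ of $V$, holomorphic in $\zeta$ on a disc $\Delta$ around $0$, with the following properties.
\begin{enumerate}[(i)]
\item The first column of $B_\zeta$ is smooth off $D$, and the second is smooth off $\tilde D$. At these points they have pole-like singularities of order at most one. Moreover $\det B_\zeta=1$ and $B_0=\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$, so the gauge is positive.
\item The connections $\hat\nabla^\zeta=B_\zeta^{-1}\circ\nabla^\zeta\circ B_\zeta$, $\zeta\in\Delta\setminus\{0\}$, form a holomorphic family of meromorphic connections on the holomorphic direct sum $S^{-1}\oplus S$. The pole divisors of their entries are bounded by
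\[
\mat{D+\tilde D&2\tilde D\\2D&D+\tilde D}.
\]
\item There are a meromorphic connection $\nabla_0$ on $S$ and a meromorphic function $\omega$ on $M$ such that
\[
\hat\nabla^\zeta=\mat{\nabla_0^*&\zeta^{-1}+\omega\\-\frac i2Q&\nabla_0}+O(\zeta).
\]
\end{enumerate}
\end{The}
\begin{proof}
Take $D,\tilde D$ from Lemma \ref{points} and $u=u_\zeta$, $v=v_\zeta$ from Proposition \ref{columns}. The quotients $u/\alpha$ and $v/\beta$ are meromorphic sections of $\Hom(S^{-1},V_\zeta)$ and $\Hom(S,V_\zeta)$. We set
\[
B_\zeta=\Big(\frac u\alpha,\ \frac v\beta\Big).
\]
Then (i) follows from $u\wedge v=\alpha\beta$, $u_0=\alpha e$ and $e\wedge v_0=\beta$.

Choose a local coordinate $z$ and trivialize $S$ by $\sqrt{dz}$. Then $\alpha,\beta$ become holomorphic functions, and $u,v$ become holomorphic sections of $V_\zeta$. Since $\det B_\zeta=1$, Cramer's rule gives the connection form of $\hat\nabla^\zeta$ as
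\begin{equation}\label{xi}
\xi=\mat{\dfrac{\nabla^\zeta u\wedge v}{\alpha\beta}-\dfrac{d\alpha}{\alpha}&\dfrac{\nabla^\zeta v\wedge v}{\beta^2}\\[3ex]
\dfrac{u\wedge\nabla^\zeta u}{\alpha^2}&\dfrac{u\wedge\nabla^\zeta v}{\alpha\beta}-\dfrac{d\beta}{\beta}},\qquad\Tr\xi=0 .
\end{equation}
A flat connection maps holomorphic sections to holomorphic $1$-forms. So all numerators in \eqref{xi} are holomorphic, which proves (ii). It also shows that the coefficients of the Laurent expansion of $\xi$ in $\zeta$ are meromorphic.

For (iii) put $p=e\wedge u=O(\zeta)$ and $q=e\wedge v=\beta+O(\zeta)$. By \eqref{data}, the term $\zeta^{-1}\Phi$ of $\nabla^\zeta$ contributes
\[
\frac1\zeta\mat{pq/\alpha\beta&q^2/\beta^2\\-p^2/\alpha^2&-pq/\alpha\beta}dz
=\mat{O(1)&\zeta^{-1}+O(1)\\O(\zeta)&O(1)}dz
\]
to $\xi$. The remaining terms are holomorphic at $\zeta=0$, where their lower left entry is $u_0\wedge\nabla u_0/\alpha^2=e\wedge\nabla e=-\frac i2Q$. As $\Tr\xi=0$, the diagonal terms of order $\zeta^0$ define a meromorphic connection on $S$ and its dual. The upper right term of order $\zeta^0$ is a meromorphic section of $K\Hom(S,S^{-1})$, which is the trivial bundle. This proves (iii).
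\end{proof}

\begin{Rem*}
Stability was needed only to obtain the sections of Proposition \ref{columns}. Lemmas \ref{points} and \ref{extend} and the computation just made do not use it.
\end{Rem*}

\section{Non-stable extensions $0\to S^{-1}\to V\to S\to0$}\label{sec:nonstable}

In this supplement we construct $u_\zeta$ and $v_\zeta$ without assuming stability. The hyperelliptic involution lifts to every irreducible flat $\mathrm{SL}(2,\C)$-bundle over $M$, see \cite{G} and \cite[Corollary 2.3]{HL}. Heu and Loray also study the subbundles $K^{-1}$ which are invariant under the lift. We need a lift which is holomorphic in $\zeta$ across $\zeta=0$, and we give a full proof. Its first step is an Euler characteristic count of the kind used for rigid local systems \cite{K}.

\begin{Lem}\label{lift}
There is a holomorphic family of holomorphic isomorphisms $g_\zeta\colon\sigma^*V_\zeta\to V_\zeta$, $\zeta\in\Delta$, with $\det g_\zeta=-1$ and $g_\zeta\circ\sigma^*g_\zeta=\id$, such that $g_0$ maps $\sigma^*S^{-1}$ to $S^{-1}$.
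\end{Lem}
\begin{proof}
Let $E=\Hom(\sigma^*V,V)$, and let $g^\dagger$ denote the adjugate of $g$ with respect to $\wedge$, so that $gg^\dagger=\det g$. The formula $(\tau g)(P)=-g(\sigma P)^\dagger$ defines a linear involution of $E$ covering $\sigma$. For $\zeta\ne0$ it preserves the flat connection induced by $\nabla^\zeta$ and the non-degenerate parallel quadratic form $\det$. On the fiber over a Weierstrass point it acts by $g\mapsto g-(\Tr g)\id$, with trace $2$. So $\tau$ has Lefschetz number $6\cdot2=12$ on the cohomology of the flat bundle $E$, whose Euler characteristic is $-8$. The dimensions $h^k_+$ of the $\tau$-invariant parts therefore satisfy
\[
h^0_+-h^1_++h^2_+=\tfrac12(12-8)=2 .
\]
Poincar\'e duality gives $h^2_+=h^0_+$. Hence for each $\zeta\neq0$ there is a non-zero parallel section $g$ of $E$ with $\tau g=g$.

Multiply the $(1,0)$-part of the connection on $E$ by $\zeta$. This gives operators $\mathcal D_\zeta=\mathcal D_0+\zeta\mathcal D_1\colon W^{1,2}\to L^2$ with
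\[
\mathcal D_0g=(\nabla''g,\ \Phi g-g\,\sigma^*\Phi).
\]
An element $g\in\ker\mathcal D_0$ maps $\sigma^*S^{-1}$ to $S^{-1}$, by a holomorphic section $\lambda$ of a line bundle of degree $0$. If $\lambda=0$, then $\Phi g=g\,\sigma^*\Phi=0$. In that case $g$ comes from a holomorphic map $\sigma^*S\to S^{-1}$, and so $g=0$. If $\lambda\neq0$, then $\lambda$ has no zeros. In that case $\Phi g=g\,\sigma^*\Phi$ has no zeros either, and $g$ is invertible. Thus $\dim\ker\mathcal D_0\le1$, and the non-zero elements of the kernel are isomorphisms.

Since $\nabla''$ is elliptic, $\mathcal D_0$ has closed range. So there is a bounded operator $R$ with $R\mathcal D_0=\id-\Pi$, where $\Pi$ is the orthogonal projection onto $\ker\mathcal D_0$. For small $\zeta\ne0$ the parallel section $g$ found above satisfies $(\id+\zeta R\mathcal D_1)g=\Pi g$, and hence $\Pi g\neq0$. Therefore $\ker\mathcal D_0$ is a line $\C g_0$, and $g$ is a non-zero multiple of
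\[
g_\zeta=(\id+\zeta R\mathcal D_1)^{-1}g_0 .
\]
It follows that $\mathcal D_\zeta g_\zeta=0$ and $\tau g_\zeta=g_\zeta$, by continuity also at $\zeta=0$. The family is smooth as in Lemma \ref{extend}. The function $\det g_\zeta$ is holomorphic on $M$, hence constant, and it is non-zero for small $\zeta$. Rescale so that $\det g_\zeta=-1$. Then $g_\zeta\circ\sigma^*g_\zeta=-g_\zeta g_\zeta^\dagger=\id$.
\end{proof}

\begin{The}\label{general}
Theorem \ref{main} holds without the assumption that $(V,\nabla'')$ is stable.
\end{The}
\begin{proof}
It is enough to produce the sections of Proposition \ref{columns}. The maps $\rho_\zeta w=g_\zeta\,\sigma^*w$ are involutions of the spaces $H^0(V_\zeta K^j)$, and
\begin{equation}\label{sign}
\rho_\zeta u\wedge\rho_\zeta v=-\sigma^*(u\wedge v).
\end{equation}
The cubic differential $\alpha\beta$ is a multiple of $dx^3/y^2$, so it is $\sigma$-invariant. Conversely, near a Weierstrass point choose a coordinate with $\sigma(z)=-z$. An invariant holomorphic cubic differential is an odd function times $dz^3$. So it vanishes at all six Weierstrass points and is a multiple of $\alpha\beta$.

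Both $u_0$ and $\rho_0u_0$ are sections of $S^{-1}K^2$ with divisor $D$. After changing the sign of $g_\zeta$ if necessary, we have $\rho_0u_0=u_0$. Then \eqref{sign} gives $u_0\wedge\rho_0v_0=-u_0\wedge v_0$, and $\rho_0v_0=-v_0$ by \eqref{dims}. Thus
\[
u_\zeta=\tfrac12(\id+\rho_\zeta)T_\zeta u_0,\qquad v_\zeta=\tfrac12(\id-\rho_\zeta)T_\zeta v_0
\]
are holomorphic families extending $u_0$ and $v_0$. By \eqref{sign} the differential $u_\zeta\wedge v_\zeta$ is $\sigma$-invariant. Hence it equals $c(\zeta)\alpha\beta$, with $c$ holomorphic and $c(0)=1$. Dividing $v_\zeta$ by $c(\zeta)$ completes the proof.
\end{proof}

\end{document}
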